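\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Accept}{\textsf{accept}\xspace}
\newcommand{\Reject}{\textsf{reject}\xspace}
\newcommand{\Plausible}{\textsf{plausible}\xspace}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\begin{document}

\title{An Elementary Proof of Instance-Optimal\\ Uniformity Testing and Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformity tracker watches samples from an unknown distribution and must raise an alarm if that distribution is not uniform. Blanc, Canonne, and Waingarten showed that one efficient tracker is $\polylog(\opt)$-competitive against the best test that knows the distribution up to relabeling. Their proof goes through mixtures of Poisson distributions and relies on two substantial theorems about Hellinger distance.

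We give a short proof from first principles, which also saves a logarithmic factor. With fewer samples than domain elements, it is enough to reject any sample whose fingerprint is unlikely under the uniform distribution. With more, it is enough to check the largest deviation of the counts and one quadratic statistic. The analysis needs no tool beyond the inequalities of Markov, Chebyshev, and Cauchy--Schwarz.
\end{abstract}

\section{Introduction}

You have been hired to audit a lottery machine, which is supposed to draw each of $n$ numbers with equal probability. A faulty machine might favor one number heavily, or half of the numbers slightly, or anything in between. Your rival has a tip from the factory: she knows exactly which probabilities a faulty machine uses, though not which number receives which. Both of you watch the same draws. \emph{How much sooner than you can she expose the fault?}

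Blanc, Canonne, and Waingarten~\cite{BCW25} proved that her tip is worth at most a polylogarithmic factor. The purpose of this paper is to show that their theorem has an elementary explanation.

\subsection{The setting and the main theorem}

We write $\bu$ for the uniform distribution on $[n]$, and take logarithms in base $2$. Both of the following definitions are from~\cite{BCW25}.

\begin{definition}[Uniformity Tracking]
A \emph{uniformity tracking algorithm} with parameter $\delta\in(0,1]$ reads independent samples from an unknown distribution $\bp$ on $[n]$. After each one, it either says \Plausible and continues, or says \Reject and stops. When $\bp=\bu$, it must run forever with probability at least $1-\delta$. When $\bp\ne\bu$, it must stop almost surely, and $t(\bp)$ denotes the expected number of samples it reads.
\end{definition}

\begin{definition}[Competitiveness Against Relabelings]
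For $\bp\neq\bu$, let $\opt(\bp)$ be the least $m$ for which some $m$-sample test, possibly randomized, accepts $\bu$ with probability at least $9/10$ and rejects each relabeling of $\bp$ with probability at least $9/10$. A tracking algorithm is \emph{$c$-competitive} if $t(\bp)\le c\cdot\opt(\bp)$ whenever $\bp\neq\bu$.
\end{definition}

The main result of~\cite{BCW25} is an efficient $\polylog(\opt(\bp),1/\delta)$-competitive tracking algorithm. We prove it in the following form.

\begin{theorem}[Main Result: Uniformity Tracking]\label{thm:tracking}
There is an efficient uniformity tracking algorithm with competitive ratio $O(\ell^2\log(2\ell/\delta))$, where $\ell=\log(2\opt(\bp))$.
\end{theorem}

As in~\cite{BCW25}, tracking reduces by repeated doubling (Appendix~\ref{app:doubling}) to testing with a known upper bound on $\opt(\bp)$.

\begin{theorem}[Instance-Optimal Uniformity Testing]\label{thm:testing}
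There is a deterministic algorithm which, given integers $n,m\geq1$ and $\delta\in(0,1]$, draws $O(m\log^2(2m)\log(2/\delta))$ samples from an unknown distribution $\bp$ on $[n]$, runs in time $\poly(m,\log n,\log(2/\delta))$, and satisfies:
\begin{enumerate}
\item \emph{\textbf{Completeness}}: $\bu$ is rejected with probability at most $\delta$.
\item \emph{\textbf{Soundness}}: Every $\bp\neq\bu$ with $\opt(\bp)\le m$ is accepted with probability at most $\delta$.
\end{enumerate}
\end{theorem}

The corresponding bound in~\cite{BCW25} is $O(m\log^2 m\log(m/\delta))$, which for constant $\delta$ is larger by a factor of $\log m$. Neither bound depends on $n$.

\subsection{Related work}

\paragraph{The original proof.} The only earlier proof we know of is that of~\cite{BCW25}. It Poissonizes the sample, and then uses an approximate chain rule for Hellinger distance~\cite{Jay09,FHQR24} to replace the randomly permuted counts by a Poisson mixture over a random subset of the domain. A reverse data processing inequality~\cite{PJL23}, together with convexity and truncation arguments, shows that some interval of counts detects this mixture. The tester searches over subset sizes, random subsets, and intervals, and a separate argument covers $m\le\sqrt n/2$. We use none of these steps. In particular, we bypass, and do not reprove, the intermediate results of~\cite{BCW25} on Poisson distributions.

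\paragraph{Competitive testing.} Our argument for small samples is an instance of an idea of Acharya, Das, Jafarpour, Orlitsky, and Pan~\cite{ADJOP11}, developed further in~\cite{ADJOPS12,ADOS16}: a procedure based on fingerprint probabilities competes with any symmetric procedure whose error is small compared to the inverse of the number of fingerprints. For closeness testing, this line of work achieves a polynomial overhead. We observe that a uniform sample of size at most $n$ has so few \emph{likely} fingerprints that the overhead becomes polylogarithmic.

\paragraph{Classical tests and lower bounds.} The ingredients for large samples are also known. Our quadratic statistic is a split-sample variant of the collision and $\ell_2$ statistics~\cite{GR00,CDVV14}. The largest deviation is used in an example in~\cite{BCW25}, to show that collisions alone are not competitive. Both kinds of test have been studied against sparse alternatives~\cite{AW15,BM21}. We bound $\opt(\bp)$ from below by the second moment method~\cite{IS03,Pan08}; see~\cite{HN24} for a general study of this method for permutation mixtures. The permutation inequality we need is a special case of one of Carlen, Lieb, and Loss~\cite{CLL06}, which is used for a similar exponential moment bound in~\cite[Appendix~B]{JM26}. We prove this special case directly, by the negative association argument for permutations~\cite{JP83}.

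Our contribution is to notice that these two classical approaches have complementary ranges, and that together they are competitive on every instance.

\subsection{Future work}

The factor $\log^2(2m)$ in Theorem~\ref{thm:testing} is the logarithm of our bound on the number of likely fingerprints. We do not claim that it is tight. Can it be replaced by a constant, with a proof of comparable length?

\section{Technical Overview}

Given $m$, we fix for the rest of the paper
\[
k=100+\lceil 2\log m\rceil\qquad\text{and}\qquad M=8k^2m .
\]
Since $2^{k/2}\ge k^2$ and $2^{k/2}\geq 2^{50}m$, these satisfy
\begin{equation}\label{eq:params}
M\le 2^k/100 .
\end{equation}
Call a tester \emph{good} if it meets the completeness and soundness conditions of Theorem~\ref{thm:testing} with $\delta=1/10$. We build a good tester in one of two ways, according to how $M$ compares with $n$.

\paragraph{The sparse regime.} The fingerprint of a sample records how many elements appear once, twice, and so on. If $M\le n$, a uniform sample of size $M$ rarely contains any element more than $k$ times, which leaves far fewer than $2^{k^2}$ possible fingerprints. So we can afford to reject every fingerprint whose probability under $\bu$ is below $2^{-k^2}$. On the other hand, $M$ samples suffice to amplify the optimal test until its error is much smaller than $2^{-k^2}$. The mere existence of so accurate a test forces $\bp$ to avoid the fingerprints we accept.

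\begin{lemma}[Sparse regime]\label{lem:sparse}
If $M\le n$, there is a good deterministic tester using $M$ samples and $\poly(M,\log n)$ time.
\end{lemma}

\paragraph{The dense regime.} A second moment calculation shows that $\opt(\bp)\le m$ is possible only if
\[
\|\bp-\bu\|_\infty^2\geq\frac1{2mn}\qquad\text{or}\qquad\|\bp-\bu\|_2^2\ge\frac1{2m\sqrt n}.
\]
When $M>n$, every element is expected to appear at least once under $\bu$, and both possibilities are easy to detect. The first moves a single count by many standard deviations, and the second does the same to an unbiased estimator of $\|\bp-\bu\|_2^2$.

\begin{lemma}[Dense regime]\label{lem:dense}
If $M>n$, there is a good deterministic tester using $2M$ samples and $\poly(M)$ time.
\end{lemma}

\section{Preliminaries}

Throughout, $\pi$ is a uniformly random permutation of $[n]$, and $\bp_\pi$ is the relabeling $i\mapsto\bp(\pi(i))$. We write $\bp^m$ for the law of $m$ independent samples from $\bp$. We use the inequalities $1+y\le e^y$ for all real $y$, and $e^y\le1+y+y^2$ for $|y|\le1$.

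\begin{fact}[Majority vote]\label{fact:majority}
If a test errs with probability at most $1/10$ on some distribution, then the majority of $r$ independent runs, with ties broken arbitrarily, errs on it with probability at most $2^{-r/2}$.
\end{fact}
\begin{proof}
A union bound over the sets of at least $r/2$ runs gives $2^r\cdot10^{-r/2}\le2^{-r/2}$.
\end{proof}

\section{A tester for the sparse regime: Proof of Lemma~\ref{lem:sparse}}

The \emph{fingerprint} of a sequence in $[n]^M$ is the vector $f=(f_1,\dots,f_M)$, where $f_j$ is the number of elements that appear exactly $j$ times. Two sequences have the same fingerprint if and only if one is obtained from the other by reordering and relabeling. Let $U(f)$ and $P(f)$ be the probabilities of the fingerprint $f$ under $\bu^M$ and $\bp^M$.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\State Draw $M$ samples and compute their fingerprint $f$.
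\State \Return \Reject if $U(f)<2^{-k^2}$, and \Accept otherwise.
\end{algorithmic}
\caption{The fingerprint tester.}\label{alg:sparse}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
A sequence with fingerprint $f$ is specified by partitioning $[M]$ into $D=\sum_jf_j$ blocks of the prescribed sizes and giving the blocks distinct labels. Hence
\[
U(f)=\frac{M!}{\prod_j f_j!\,(j!)^{f_j}}\cdot\frac{n(n-1)\cdots(n-D+1)}{n^M},
\]
and Algorithm~\ref{alg:sparse} runs in time $\poly(M,\log n)$.

\medskip\noindent\textbf{Completeness.} Let $\bp=\bu$. By $M\le n$ and~\eqref{eq:params}, the probability that some $k+1$ samples coincide is at most
\[
\binom M{k+1}n^{-k}\le\frac M{(k+1)!}\le\frac M{2^k}\le\frac1{100}.
\]
Outside this event the fingerprint is determined by $f_1,\dots,f_k$, so it takes one of at most $(M+1)^k\le(2^k/50)^k$ values. Each rejected value has probability less than $2^{-k^2}$. The tester therefore rejects with probability at most $1/100+50^{-k}\le1/10$.

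\medskip\noindent\textbf{Soundness.} Let $\opt(\bp)\le m$. By Fact~\ref{fact:majority}, the majority of $8k^2$ runs of the optimal test is an $M$-sample test $T$ that errs with probability at most $\varepsilon=2^{-4k^2}$ on $\bu$ and on every relabeling of $\bp$. Let $\rho(f)$ be the probability that $T$ rejects a uniformly random sequence with fingerprint $f$.

Both $\bu^M$ and the mixture $\Ex_\pi[\bp_\pi^M]$ are invariant under reordering and relabeling, so under either one the sequence is uniformly random given its fingerprint. Their fingerprints have laws $U$ and $P$, respectively. The guarantees of $T$ thus give
\[
\sum_fU(f)\rho(f)\le\varepsilon\qquad\text{and}\qquad\sum_fP(f)(1-\rho(f))\le\varepsilon .
\]
The product $U(f)P(f)$ is at most both $U(f)$ and $P(f)$, so it is at most $U(f)\rho(f)+P(f)(1-\rho(f))$. Summing over $f$ yields $\Ex_{f\sim P}[U(f)]\le2\varepsilon$. By Markov's inequality, Algorithm~\ref{alg:sparse} accepts with probability at most $2\varepsilon\cdot2^{k^2}\le1/10$.
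\end{proof}

\section{A tester for the dense regime: Proof of Lemma~\ref{lem:dense}}

In this section we write $d=\bp-\bu$, so that $\sum_id_i=0$.

\subsection{A structural result for distinguishable distributions}

\begin{lemma}[Small $\opt$ forces a large norm]\label{lem:norms}
If $\opt(\bp)\le m$ and $\|d\|_\infty^2\le\frac1{2mn}$, then $\|d\|_2^2\ge\frac1{2m\sqrt n}$.
\end{lemma}

The dependence among the values of $\pi$ is handled by the following inequality.

\begin{fact}[Special case of~\cite{CLL06}]\label{fact:perm}
For every $a\in\mathbb R^n$,
\[
\Ex_\pi\exp\Big(\sum_ia_ia_{\pi(i)}\Big)\le\prod_i\Big(\frac1n\sum_je^{2a_ia_j}\Big)^{1/2}.
\]
\end{fact}
\begin{proof}
Let $w_i=e^{2a_ia_{\pi(i)}}$. By Cauchy--Schwarz, it suffices to show that $\Ex[\prod_{i\in I}w_i]\le\prod_{i\in I}\Ex[w_i]$ for $I=\{i:a_i\ge0\}$ and for its complement. Negating $a$ does not change any $w_i$, so we need only prove this for sets $I$ on which $a$ is nonnegative.

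Fix $t\in I$ and let $G(j)=\Ex[\prod_{i\in I\setminus\{t\}}w_i\mid\pi(t)=j]$. Suppose that $a_j\le a_{j'}$. Swapping the values $j$ and $j'$ is a bijection from the permutations with $\pi(t)=j$ to those with $\pi(t)=j'$. Away from position $t$ it only replaces $j'$ by $j$, which cannot increase $w_i$ for any $i\in I\setminus\{t\}$. Hence $G(j')\le G(j)$. It follows that
\[
\sum_{j,j'}\big(e^{2a_ta_j}-e^{2a_ta_{j'}}\big)\big(G(j)-G(j')\big)\le0 .
\]
Expanding the sum gives $\Ex[\prod_{i\in I}w_i]\le\Ex[w_t]\cdot\Ex[\prod_{i\in I\setminus\{t\}}w_i]$, and we finish by induction on $|I|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
For $x\sim\bu^m$, let $L=\Ex_\pi\prod_{t=1}^m\big(n\,\bp_\pi(x_t)\big)$ be the likelihood ratio of $\Ex_\pi[\bp_\pi^m]$ to $\bu^m$. The optimal test shows that these two distributions are at total variation distance at least $4/5$. That is, $\Ex|L-1|\ge8/5$, and so $\Ex[L^2]\ge1+(8/5)^2>e$.

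For an upper bound, put $a=\sqrt{mn}\,d$ and let $\pi'$ be an independent copy of $\pi$. Averaging over $x$ first,
\[
\Ex[L^2]=\Ex_{\pi,\pi'}\big(n\langle\bp_\pi,\bp_{\pi'}\rangle\big)^m
=\Ex_\pi\Big(1+n\sum_id_id_{\pi(i)}\Big)^m
\le\Ex_\pi\exp\Big(\sum_ia_ia_{\pi(i)}\Big),
\]
where the last step is valid because the base $n\langle\bp,\bp_\pi\rangle$ is nonnegative. By hypothesis $|2a_ia_j|\le1$ for all $i,j$. Since $\sum_ja_j=0$,
\[
\frac1n\sum_je^{2a_ia_j}\le\frac1n\sum_j\big(1+2a_ia_j+4a_i^2a_j^2\big)\le\exp\big(4a_i^2\|a\|_2^2/n\big).
\]
Fact~\ref{fact:perm} now gives $e<\exp(2\|a\|_2^4/n)=\exp(2m^2n\|d\|_2^4)$. Hence $\|d\|_2^2>1/(m\sqrt{2n})$, which implies the lemma.
\end{proof}

\subsection{The tester and its analysis}

Let $\mu=M/n$ and $\sigma=M/\sqrt n$. In the dense regime $1<\mu\le\sigma$, and $\sigma^2=\mu M$.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\State Draw two independent batches of $M$ samples each.
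\State For $i\in[n]$, let $\mu+X_i$ and $\mu+Y_i$ be the numbers of occurrences of $i$ in the two batches.
\State \Return \Reject if $\|X\|_\infty\ge k\sqrt\mu$ or $\langle X,Y\rangle\ge k\sigma$, and \Accept otherwise.
\end{algorithmic}
\caption{The two-norm tester.}\label{alg:dense}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Algorithm~\ref{alg:dense} runs in time $\poly(M)$ because $n<M$. We first bound the variance of $Z=\langle X,Y\rangle$. Since $\Ex[X]=\Ex[Y]=Md$, the mean of $Z$ is $S=M^2\|d\|_2^2$. Let $\lambda=M\max_i\bp(i)$. For any fixed vector $v$, independence of the samples gives
\[
\Var\langle v,X\rangle\le M\sum_i\bp(i)v_i^2\le\lambda\|v\|_2^2,
\]
and likewise for $Y$. Also $\Ex\|Y\|_2^2=\sum_i\Var[Y_i]+S\le M+S$. Conditioning on $Y$, we obtain
\begin{equation}\label{eq:var}
\Var[Z]=\Ex\big[\Var[Z\mid Y]\big]+\Var\langle Md,Y\rangle\le\lambda(M+2S).
\end{equation}

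\medskip\noindent\textbf{Completeness.} Let $\bp=\bu$. Then $S=0$ and $\lambda=\mu$, so $\Var[Z]\le\sigma^2$, and Chebyshev's inequality gives $\Pr[Z\ge k\sigma]\le1/k^2$. For $\theta=\pm1/\sqrt\mu$ we have $|\theta|\le1$, and so
\[
\Ex[e^{\theta X_i}]=e^{-\theta\mu}\Big(1+\frac{e^\theta-1}n\Big)^M\le e^{\mu(e^\theta-1-\theta)}\le e^{\mu\theta^2}=e .
\]
By Markov's inequality, a union bound, and~\eqref{eq:params}, we get $\Pr[\|X\|_\infty\ge k\sqrt\mu]\le2ne^{1-k}\le6M/2^k\le6/100$. As $k\geq100$, the two error probabilities sum to less than $1/10$.

\medskip\noindent\textbf{Soundness.} Let $\opt(\bp)\le m$ and put $\Delta=M\|d\|_\infty$. We compare $\Delta$ with $M/\sqrt{2mn}=2k\sqrt\mu$.
\begin{description}
\item[Case 1: $\Delta\ge2k\sqrt\mu$.] Choose $i$ with $|\Ex[X_i]|=\Delta$, and note that $\Var[X_i]\le M\bp(i)\le\mu+\Delta$. The tester accepts only if $|X_i|<k\sqrt\mu\le\Delta/2$. By Chebyshev's inequality, this has probability at most
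\[
\frac{4(\mu+\Delta)}{\Delta^2}\le\frac1{k^2}+\frac2k\le\frac1{10}.
\]
\item[Case 2: $\Delta<2k\sqrt\mu$.] Now Lemma~\ref{lem:norms} applies, and gives $S\ge M^2/(2m\sqrt n)=4k^2\sigma\ge4k^2\mu$. Moreover, $\lambda\le\mu+\Delta\le3k\mu$. By~\eqref{eq:var},
\[
\Var[Z]\le3k\sigma^2+6k\mu S\le\Big(\frac3{16k^3}+\frac3{2k}\Big)S^2\le\frac{2S^2}k .
\]
The tester accepts only if $Z<k\sigma\le S/2$. By Chebyshev's inequality, this has probability at most $8/k\le1/10$.\qedhere
\end{description}
\end{proof}

\section{Proof of Theorem~\ref{thm:testing}}

Use Algorithm~\ref{alg:sparse} if $M\le n$, and Algorithm~\ref{alg:dense} otherwise. By Lemmas~\ref{lem:sparse} and~\ref{lem:dense}, this tester is good. Run it $r=2\lceil\log(2/\delta)\rceil$ times on fresh samples and return the majority answer. By Fact~\ref{fact:majority}, both error probabilities are at most $\delta$. The number of samples is at most $2Mr=O(m\log^2(2m)\log(2/\delta))$, and the running time is $r\cdot\poly(M,\log n)$.\qed

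\appendix
\section{Deferred proof: Theorem~\ref{thm:tracking}}\label{app:doubling}

We use the standard doubling argument, as in~\cite{BCW25}. In stage $h=1,2,\dots$, run the tester of Theorem~\ref{thm:testing} on fresh samples, with $m=2^h$ and failure probability $\delta_h=\delta/(32h^2)$. Say \Plausible until some stage rejects, and then say \Reject. The running time is polynomial in $\log n$, $\log(2/\delta)$, and the number of samples read so far. If $\bp=\bu$, the probability of ever rejecting is at most $\sum_h\delta_h\le\delta$.

Now let $\bp\ne\bu$. By the law of large numbers, $\opt(\bp)$ is finite. Let $H=\lceil\ell\rceil$, so that $\opt(\bp)\le2^H\le4\opt(\bp)$. Stage $h$ uses $O(B_h)$ samples, where
\[
B_h=2^hh^2\log(2h/\delta)\qquad\text{satisfies}\qquad 2B_h\le B_{h+1}\le16B_h .
\]
Each stage $h\ge H$ accepts with probability at most $1/32$, independently of the others, so stage $H+j$ is reached with probability at most $32^{-j}$. The algorithm therefore stops almost surely, and
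\[
t(\bp)=O\Big(\sum_{h\le H}B_h+\sum_{j\ge1}32^{-j}\,16^jB_H\Big)=O(B_H)=O\big(\opt(\bp)\cdot\ell^2\log(2\ell/\delta)\big).
\]
This proves Theorem~\ref{thm:tracking}.\qed

\end{document}
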